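# Stabilization of dipole and necklace solitons at all powers in thermal nonlinear media

Claude

*Autonomous unpublished manuscript*

We prove that the shape of the sample alone can stabilize two-dimensional multipole solitons with any even number $N$ of spots in a uniform thermal medium. First, we derive a condition on the cross-section under which such solitons exist and are linearly stable at all sufficiently high powers, and we verify it for explicit lemniscate-shaped samples. Second, we construct for each even $N$ a single simply connected sample that supports a linearly stable $N$-pole soliton at every power. This removes both restrictions found in rectangular samples, where only dipoles were stabilized, and only below a critical power.

PACS numbers: 42.65.Tg, 42.65.Jx, 42.65.Wi.

## 1. Introduction

A nonlocal nonlinearity can hold out-of-phase bright spots together. In thermal media, where heat conduction spreads the induced refractive index over the whole sample, two-dimensional dipoles, tripoles, quadrupoles and necklaces have all been observed, but they are only metastable [1]. The walls of such a sample exert forces even on distant beams [2], which suggests using them to control stability.

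Ye, Kartashov and Torner [3] showed by propagation simulations that a rectangular cross-section stabilizes a properly oriented dipole. Stability is lost above a critical propagation constant, about $9.8$ in a $40\times22$ sample and about $23$ in a $40\times15$ one. All higher-order multipoles that they tested were unstable, and they left open whether other shapes could stabilize any of them.

Later numerical studies treated boundary effects on higher-order beams [4] and layered thermal media [5]. In uniform one-dimensional thermal samples, at most four peaks were found to be stable [6]. Stable two-dimensional necklaces with many spots have been computed in local media with an imprinted annular potential [7,8]. In Ref. [8] they reach $N=48$, with stability over part of the existence domain and higher powers obtained by enlarging the trap. To our knowledge, no stability proof is available for multipoles in a uniform two-dimensional thermal medium, and no geometry has been reported that stabilizes them at all powers.

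Several of our tools have known sources. The positions of narrow spots are governed by the Kirchhoff–Routh function of point-vortex theory [9], which also locates multipeak solutions of other elliptic problems, notably in dumbbell domains [10,11]. Out-of-phase states of weakly coupled focusing waveguides are known to be stable [12]. Additional conserved quadratic forms have been used to exclude instabilities when the Hamiltonian is indefinite [13]. Our treatment of a single spot follows Refs. [14–16].

The first part of this paper gives a stability criterion for multipoles of any order and uses it to prove stability at high powers in suitably lobed samples. The second part shows that for circular lobes joined by narrow bridges no power threshold remains. All results are analytical.

## 2. Stabilization at high powers

We use the dimensionless model of Ref. [3] for the field amplitude $q$ and the nonlinear refractive index $n$:

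$$i\frac{\partial q}{\partial\xi}=-\frac12\Delta q-nq,\qquad \Delta n=-|q|^2,\qquad q|_{\partial\Omega}=n|_{\partial\Omega}=0. \tag{1}$$

The cross-section $\Omega$ is bounded and connected, with a smooth boundary and diameter at most $d$. Its points are written as $x=\eta+i\zeta$. Thus $n=G|q|^2$, where $G=(-\Delta)^{-1}$ is a positive operator. By the maximum principle its kernel obeys

$$0\le G(x,x')\le\frac1{2\pi}\ln\frac d{|x-x'|}, \tag{2}$$

so $G$ is bounded from $L^{4/3}$ to $L^\infty$. With $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denoting the $L^2$ product and norm, the conserved energy flow and Hamiltonian are

$$U=\|q\|^2,\qquad H=\tfrac12\|\nabla q\|^2-\tfrac12\langle|q|^2,G|q|^2\rangle. \tag{3}$$

Fix an even $N\ge2$ and put $\omega=e^{2\pi i/N}$. We call the sample symmetric if it is invariant under $x\to\omega x$ and $x\to\bar x$. The rays $\arg x=(2j+1)\pi/N$ divide it into sectors $S_j=\omega^jS$, $j=0,\dots,N-1$, where $S=\Omega\cap\{|\arg x|<\pi/N\}$. An *$N$-pole soliton* is a solution $q=w(x)e^{ib\xi}$ with real $w$ such that

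$$w(\omega x)=-w(x),\qquad w(\bar x)=w(x), \tag{4}$$

and $w>0$ in $S$. It is a dipole for $N=2$, a quadrupole for $N=4$, and a necklace for larger $N$.

Perturbations are not required to have any symmetry. Substituting $q=(w+u+iv)e^{ib\xi}$ and linearizing gives

$$u_\xi=L_-v,\quad v_\xi=-L_+u,\qquad L_-=-\tfrac12\Delta+b-n,\quad L_+f=L_-f-2wG(wf). \tag{5}$$

Let $P$ be the orthogonal projection onto $w^\perp$. We call the soliton *stable* if it has the following two properties, with constants that may depend on the soliton.

(i) For every solution of Eq. (5), $\|u\|_{H^1}+\|Pv\|_{H^1}$ is bounded for all $\xi$ by a constant times the $H^1$ norm of the input perturbation. Thus there are no growing modes, oscillatory or otherwise, apart from a drift of the overall phase.

(ii) A solution of the full Eq. (1) that starts at a small $H^1$ distance $\sigma$ from $w$ stays within $C\sigma$ of $w$, up to a phase, for $0\le\xi\le c/\sigma$.

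To describe the action of the walls, set $h(x,x')=G(x,x')+(2\pi)^{-1}\ln|x-x'|$ when $x,x'$ lie in the same sector, and $h=G$ otherwise. Inside the sectors $h$ is harmonic in each variable. The Kirchhoff–Routh function is

$$\Phi(x_0,\dots,x_{N-1})=\sum_{i,j}h(x_i,x_j),\qquad x_j\in S_j. \tag{6}$$

Intuitively, narrow spots that each carry the energy flow $M=U/N$ have potential energy $-M^2\Phi/2$, so a maximum of $\Phi$ traps them. This alone does not imply stability, because transferring power between the spots lowers $H$. Our first main result is that the trapping nevertheless suffices.

**Theorem 1.** *Suppose that in a symmetric sample $\Phi$ has a critical point with negative definite Hessian at $c_j=\omega^jc_0$, $c_0>0$. Then there is $U_{\rm cr}$ such that a stable $N$-pole soliton exists for every $U>U_{\rm cr}$. The hypothesis holds for the simply connected samples*

$$|x^N-1|<\rho,\qquad 1<\rho<\frac N{\sqrt{N^2-1}}. \tag{7}$$

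For $N=2$ these are Cassini ovals, whose waist may be two thirds as wide as the lobes. We first establish a stability criterion and the properties of one spot. We then construct the multipoles, check the criterion, and treat the samples (7).

**Lemma 1.** *Let $w$ be an $N$-pole soliton. Suppose that there are an $N$-dimensional subspace $Z$ of the domain of $L_\pm$ and numbers $\alpha>0$, $\beta\ge\gamma>0$ such that*

$$\begin{gathered}\|L_-g\|\le\alpha\|g\|,\quad \|L_+g\|\le\beta\|g\|\quad(g\in Z),\\ \langle f,L_+f\rangle\ge2\gamma\|f\|^2\quad(f\in H^1_0,\ f\perp Z),\qquad 9\alpha\beta^2<\gamma^3.\end{gathered} \tag{8}$$

*Then $w$ is stable.*

*Proof.* Put $\Lambda=3\beta^2/\gamma$, so that $3\alpha\Lambda<\gamma^2$ and $\alpha<\gamma/9$. Let $\Pi_Z$ project onto $Z$. For $g\in Z$ and $f\perp Z$, the form of $L_+$ at $f+g$ is at least $\gamma\|f\|^2-(\beta+\beta^2/\gamma)\|g\|^2$. Hence $L_++\Lambda\Pi_Z\ge\gamma$.

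Let $\Pi$ be the spectral projection of $L_-$ for $(-\infty,\gamma)$. Since $L_-\ge L_+$, its rank is at most $N$. For $g\in Z$ one has $\|(1-\Pi)g\|\le(\alpha/\gamma)\|g\|$. The rank is therefore exactly $N$, and $\|\Pi-\Pi_Z\|\le\alpha/\gamma$. It follows that

$$L_++\Lambda\Pi\ge\gamma-\alpha\Lambda/\gamma. \tag{9}$$

Also $\|L_-\Pi g\|\le\alpha\|g\|\le2\alpha\|\Pi g\|$, so the lowest $N$ eigenvalues of $L_-$ lie in $[-2\alpha,2\alpha]$.

Their signs follow from Courant's nodal argument. The form of $L_-$ vanishes on the span of the $N$ restrictions of $w$ to the sectors, so these eigenvalues are nonpositive. The form also vanishes on the sum of this span and $\ker L_-$. That sum has dimension at most $N$, because the form is positive on $Z^\perp$. Thus an element of $\ker L_-$ is a multiple of $w$ in $S$, and by unique continuation it is the same multiple throughout $\Omega$.

On $w^\perp$ define $A=L_-$ and $B=PL_+P$. We have shown that $A$ has $N-1$ eigenvalues in $[-2\alpha,0)$ and the rest of its spectrum in $[\gamma,\infty)$. Hence $-A^{-1}\ge\Pi/(2\alpha)-1/\gamma$. With $\nu^2=2\alpha\Lambda$, Eq. (9) gives

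$$\tilde B\equiv B-\nu^2A^{-1}\ge\gamma-3\alpha\Lambda/\gamma>0. \tag{10}$$

So $B$ is positive definite on the positive spectral subspace of $A$. Since $B\le A$, it is negative definite on the negative one. In particular $B$ is invertible.

Put $\tilde A=A-\nu^2B^{-1}$ and complete the square in two ways:

$$\begin{aligned}\langle u,Bu\rangle+2\nu\langle u,v\rangle+\langle v,Av\rangle&=\langle u,\tilde Bu\rangle+\langle v',Av'\rangle\\&=\langle v,\tilde Av\rangle+\langle u',Bu'\rangle,\end{aligned}$$

where $v'=v+\nu A^{-1}u$ and $u'=u+\nu B^{-1}v$. By the first line this form is positive definite on a subspace of codimension $N-1$. If $\langle v,\tilde Av\rangle\le0$ for some $v\ne0$, the second line would make it nonpositive on a subspace of dimension $N$, which is impossible. Hence $\tilde A>0$.

Both $\tilde A$ and $\tilde B$ are bounded perturbations of $-\frac12P\Delta P$ and have compact resolvent. Therefore

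$$\langle u,\tilde Bu\rangle+\langle v,\tilde Av\rangle \tag{11}$$

is equivalent to the squared $H^1$ norm. The system $u_\xi=Av$, $v_\xi=-Bu$ conserves both $\langle u,Bu\rangle+\langle v,Av\rangle$ and $\langle u,A^{-1}u\rangle+\langle v,B^{-1}v\rangle$. It thus conserves (11), and its evolution is uniformly bounded in $H^1$. In Eq. (5) the number $k=\langle w,u\rangle/U$ is constant, and the pair $(Pu+kB^{-1}PL_+w,\ Pv)$ solves this system. This proves (i).

For (ii), the nonlinearity of Eq. (1) is a smooth map of $H_0^1$ into itself. Write $q=e^{i\theta}[(1+k)w+u+iv]$ with real $k(\xi),\theta(\xi)$ and $u,v\perp w$, and let $R=\sigma+\|u\|_{H^1}+\|v\|_{H^1}$. Conservation of $U$ gives $k=k(0)+O(R^2)$, with $k(0)=O(\sigma)$. Projecting Eq. (1) onto $w$ gives $\theta_\xi-b=O(R)$. The remaining components read

$$u_\xi=Av+O(R^2),\qquad v_\xi=-Bu-k(0)PL_+w+O(R^2),$$

with remainders in $H_0^1$. Duhamel's formula yields $R(\xi)\le C\sigma+C\int_0^\xi R^2$. So $R\le2C\sigma$ for $\xi\le1/(4C^2\sigma)$. ∎

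We next consider a single spot in a domain $D$. Either $D$ is the unit disc and $M\ge0$, or $D$ is the plane and $M=1$. In the plane we take $G_D=-(2\pi)^{-1}\ln|x-x'|$ and use $H^1$ functions with $\int\ln(1+|x|)f^2<\infty$. Let $Q\ge0$ minimize

$$E_D(Q)=\tfrac12\|\nabla Q\|^2-\tfrac M2\langle Q^2,G_DQ^2\rangle,\qquad\|Q\|=1. \tag{12}$$

In the plane, minimizers exist, are positive and radial up to translation, and decay faster than exponentially [16–18]. In the disc they exist by compactness. They are radial by Troy's theorem, which states that positive solutions of autonomous cooperative elliptic systems in a ball with zero boundary values are radial [19]. In both cases

$$-\tfrac12\Delta Q=VQ,\qquad-\Delta V=MQ^2,\qquad V=MG_DQ^2-\text{const}. \tag{13}$$

Let $\mathcal Lf=-\frac12\Delta f-Vf-2MQG_D(Qf)$. The planar case of the next lemma is essentially the theorem of Ref. [16]. The disc case adapts the three-dimensional argument of Ref. [15].

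**Lemma 2.** *The form $\langle f,\mathcal Lf\rangle$ is nonnegative on $Q^\perp$. It vanishes there only for $f=0$ in the disc, and only for combinations of $\partial_1Q,\partial_2Q$ in the plane.*

*Proof.* The case $M=0$ is immediate, so let $M>0$. Nonnegativity follows from minimality. Each angular harmonic of a null vector is again a null vector.

For the harmonic of order $\ell\ge1$, the radial kernel of $G_D$ is $[(r_</r_>)^\ell-(rr')^\ell]/(2\ell)$, with the second term absent in the plane. It is positive and decreases with $\ell$. Replacing a radial profile by its modulus therefore lowers the form, strictly if the profile changes sign. Lowering $\ell$ to $1$ then lowers it strictly. So a null vector has $\ell=1$ and a profile of one sign, which is consequently unique up to a factor. In the plane this profile is $Q'$.

In the disc, $\partial_1V-2MG_D(Q\partial_1Q)$ is harmonic and equals $-M\eta/2\pi$ on the boundary, hence everywhere. Differentiating Eq. (13) gives $\mathcal L(-\partial_1Q)=M\eta Q/2\pi$. For a nonzero null vector $f(r)\cos\vartheta$ with $f\ge0$, Green's formula would give

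$$0<\frac M{2\pi}\int_0^1fQr^2dr=-\tfrac12f'(1)Q'(1)\le0,$$

which is impossible.

A radial null vector satisfies $\mathcal Lf=\text{const}\cdot Q$. Hence for some radial $g$,

$$-\tfrac12\Delta f-Vf=gQ,\qquad-\Delta g=2MQf.$$

Regular solutions are determined by $f(0)$ and $g(0)$. The scaling invariance of Eq. (13) provides one solution, $f_1=2Q+rQ'$, with $\langle Q,f_1\rangle=1$. Take a second with $f_2(0)=0$, $g_2(0)=-1$. It obeys

$$r(Qf_2'-f_2Q')=-2\int_0^rg_2Q^2r'dr'. \tag{14}$$

As long as $g_2<0$, Eq. (14) makes $f_2$ positive, which in turn makes $g_2$ decrease. Thus $g_2\le-1$ and $f_2>0$ for all $r>0$.

In the plane, the left side of Eq. (14) is then not integrable in $r$, so $f_2\notin H^1$. Hence $f$ is a multiple of $f_1$, and $f\perp Q$ forces $f=0$. In the disc, $f_1(1)<0<f_2(1)$, while both $\langle Q,f_1\rangle$ and $\langle Q,f_2\rangle$ are positive. So $f(1)=0$ and $f\perp Q$ again force $f=0$. ∎

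We now construct the multipoles. For use in Section 3, we allow the sample to vary with the power.

**Lemma 3.** *Take a sequence of symmetric samples of diameter at most $d$, and energy flows $U=NM\to\infty$. Suppose that each $S$ contains a fixed disc $|x-c_0|<3r_0$, $c_0>0$, and that $h$ converges locally uniformly when both arguments range over this disc and its rotated copies. Suppose that the limiting $\Phi$ attains its maximum over $|x_j-c_j|\le r_0$ only at $\mathbf c=(c_j)=(\omega^jc_0)$, with negative definite Hessian. Then, along a subsequence, the samples support stable $N$-pole solitons with these energy flows.*

*Proof.* We omit the sequence index and pass to subsequences freely. Positive constants $C,c$ do not depend on the index. By harmonicity, $h$ converges with all derivatives. Put $\varepsilon=M^{-1/2}$, $w=\sqrt M\phi$ and $E=H(w)/U$.

*Step 1: a restricted minimization.* We minimize $E$ over real $\phi\in H^1_0$ with the symmetries (4) and

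$$\int_S\phi^2=1,\qquad\int_{|x-c_0|<r_0}\phi^2\ge1-\frac1N. \tag{15}$$

The inequality prevents the spots from gathering at the origin. Such $\phi$ vanish on the rays. For $a\in S$, define $\psi(y)=\varepsilon\phi(a+\varepsilon y)$ on the rescaled sector and zero outside it. Then

$$\tilde E\equiv\frac EM-\frac{\ln\varepsilon}{4\pi}=E_{\mathbb R^2}(\psi)-\frac12\int_Sp\,\phi^2,\qquad p(x)=\int_\Omega h(x,x')\phi^2(x')\,dx'. \tag{16}$$

Let $e_0$ be the planar minimum of (12). A planar minimizer, rescaled and cut off around each $c_j$, shows that

$$\inf\tilde E\le e_0-\Phi(\mathbf c)/2N+o(1). \tag{17}$$

For a lower bound put $T^2=\int_S|\nabla\phi|^2$, which is bounded away from zero by the Poincaré inequality. The Gagliardo–Nirenberg inequality $\|\phi^2\|\le CT$ and the Cauchy–Schwarz inequality give

$$\int_\Omega\ln_+\frac1{T|x-x'|}\,\phi^2(x')\,dx'\le C. \tag{18}$$

Let $\Sigma$ be the part of $S$ within $r_0$ of the rays, and let $m=\int_\Sigma\phi^2\le1/N$. By Eq. (2), $h\le C$ unless its arguments lie in different sectors and both are within $r_0$ of the rays. Using Eq. (18) for those pairs, we get

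$$p\le C\ \text{ in }S\setminus\Sigma,\qquad p\le C+\frac{(N-1)m}{2\pi}\ln T\ \text{ in }\Sigma. \tag{19}$$

Since $\Sigma$ is at distance at least $r_0$ from the disc in Eq. (15),

$$J\equiv\iint_{S\times S}\ln_+(T|x-x'|)\,\phi^2(x)\phi^2(x')\ge2m\Big(1-\frac1N\Big)\ln T-C. \tag{20}$$

As $m\le1/N$, this implies $(N-1)m^2\ln T\le J/2+C$. Inserting Eqs. (18)–(20) into Eq. (16) gives

$$\tilde E\ge\frac{(\varepsilon T)^2}2-\frac{\ln(\varepsilon T)}{4\pi}+\frac J{8\pi}-C. \tag{21}$$

Minimizing sequences are thus bounded in $H_0^1$, and a minimizer exists by compact embedding. We may take $\phi\ge0$ in $S$.

*Step 2: concentration.* By Eqs. (17) and (21), $\tilde E$ and $J$ are bounded and $c\le\varepsilon T\le C$. Equations (19) and (20) then give $p\le C$ throughout $S$. The bound on $J$ lets us choose $a$ with $\int\ln(1+|y|)\psi^2\le C$. So $\psi$ converges, weakly in $H^1$ and strongly in $L^2\cap L^4$, to some $Q\ge0$ with $\|Q\|=1$. By Eq. (15), $a\to a_*$ with $|a_*-c_0|\le r_0$.

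For $|x-c_0|\le2r_0$, the maximum principle bounds $|h(x,x')|$ uniformly in $x'$. Hence $p(x)\to\sum_jh(x,\omega^ja_*)$ uniformly there. Lower semicontinuity, with Fatou's lemma for the positive part of the logarithm, gives

$$\liminf\tilde E\ge E_{\mathbb R^2}(Q)-\Phi(a_*,\omega a_*,\dots)/2N.$$

Comparison with Eq. (17) shows that $Q$ is a planar minimizer and that $a_*=c_0$. We shift $a$ by $O(\varepsilon)$ so that $Q$ is radial.

The inequality in Eq. (15) is now strict. The first variation of $H+bU$, with a Lagrange multiplier $b$, therefore vanishes on functions with the symmetries (4). It has these symmetries itself, so it vanishes identically. The strong maximum principle and unique continuation give $w>0$ in $S$. Thus $w$ is an $N$-pole soliton.

*Step 3: decay.* In the rescaled sector $-\frac12\Delta\psi+W\psi=0$, where

$$W=\frac{b-n}M=\tilde b+\frac1{2\pi}\int\ln|y-y'|\,\psi^2(y')\,dy'-p(a+\varepsilon y),\qquad\tilde b=\frac bM+\frac{\ln\varepsilon}{2\pi}.$$

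Multiplying the equation by $\psi$ and integrating gives $\tilde b=(\varepsilon T)^2/2-2\tilde E$, which is bounded. A fixed disc contains half of $\int\psi^2$, so Eq. (18) and $p\le C$ imply

$$W\ge\frac1{4\pi}\ln(1+|y|)-C. \tag{22}$$

Testing the equation with $e^{2|y|}\psi$ gives Agmon's identity,

$$\tfrac12\|\nabla(e^{|y|}\psi)\|^2+\int(W-\tfrac12)e^{2|y|}\psi^2=0.$$

Together with Eq. (22) it yields

$$\|e^{|y|}\psi\|_{H^1}\le C. \tag{23}$$

Consequently $W$ converges locally uniformly. Its limit is the function $-V$ of Eq. (13), because $Q$ solves the limiting equation.

Take rotated copies $\chi_j$ of a smooth cutoff, equal to $1$ for $|x-c_j|\le r_0/2$ and to $0$ for $|x-c_j|\ge r_0$. Let $\phi_j=\chi_j\phi$ and $Z=\operatorname{span}\{\phi_j\}$. By Eq. (2) and interior elliptic estimates, $b$, $\|n\|_\infty$ and $\|\phi_j\|_{H^2}$ are bounded by powers of $M$. By Eq. (23) and the same estimates,

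$$L_-\phi_j=-\nabla\chi_j\cdot\nabla\phi-\tfrac12\phi\,\Delta\chi_j \tag{24}$$

and $\phi-\sum_j\phi_j$ are $O(e^{-c/\varepsilon})$ in $H^1$. So in Eq. (8) we may take $\alpha=O(e^{-c/\varepsilon})$ and $\beta$ equal to a power of $M$. It remains to find $\gamma$ independent of $M$.

*Step 4: deformations of the spots.* The displacement modes $t_{jl}=\varepsilon\,\partial_l\phi_j$, $l=1,2$, are bounded in $L^2$ and orthogonal to $Z$. We claim that for large $M$

$$\langle f,L_+f\rangle\ge cM\|f\|^2\qquad\text{if }f\perp\phi_j,t_{jl}\text{ for all }j,l. \tag{25}$$

Otherwise there are such $f$ with $\|f\|=1$ and $\varepsilon^2\langle f,L_+f\rangle\le o(1)$. Put $f_j(y)=\varepsilon f(\omega^j(a+\varepsilon y))$ on the rescaled sector, and $\tilde\psi(y)=\varepsilon\phi_0(a+\varepsilon y)$.

In the nonlocal term we may replace $\phi$ by $\sum_j\phi_j$. Since $\int\phi_jf=0$, constants may be subtracted from the kernel on each pair of discs. This removes $\ln\varepsilon$ and, by Eq. (23), makes the contribution of $h$ of order $\varepsilon$. Thus

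$$\varepsilon^2\langle f,L_+f\rangle=\sum_j\Big[\int\big(\tfrac12|\nabla f_j|^2+Wf_j^2\big)+\frac1\pi\iint\ln|y-y'|\,(\tilde\psi f_j)(y)(\tilde\psi f_j)(y')\Big]+o(1).$$

The kernel $\tilde\psi(y)\ln|y-y'|\tilde\psi(y')$ converges in $L^2(\mathbb R^4)$ by Eq. (23). Equation (22) then bounds the gradients and logarithmic moments of the $f_j$, so they converge strongly in $L^2$. The limits have total norm $1$ and are orthogonal to $Q$ and $\nabla Q$. By lower semicontinuity they satisfy $\sum_j\langle f_j,\mathcal Lf_j\rangle\le0$. This contradicts Lemma 2.

*Step 5: displacements of the spots.* Differentiating Eq. (24) gives $L_-\partial_l\phi_j=\phi_j\partial_ln$, up to an exponentially small error in $L^2$. With the same accuracy, the nonlocal part of $L_+\partial_l\phi_j$ is $-M\sum_i\phi_iG(\partial_l\phi_j^2)$. We integrate the latter by parts. The logarithmic singularities cancel, since $(\partial_l+\partial_l')\ln|x-x'|=0$, where the prime refers to $x'$. The result is

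$$L_+t_{jl}=\varepsilon^{-1}\sum_i\phi_iF_{ijl}+O(e^{-c/\varepsilon}), \tag{26}$$

$$F_{ijl}(x)=\delta_{ij}\sum_{i'}\int\partial_lh(x,x')\phi_{i'}^2(x')\,dx'+\int\partial_l'h(x,x')\phi_j^2(x')\,dx'.$$

The function $F_{ijl}$ converges in $C^1$ on the support of $\chi_i$. One more integration by parts gives

$$\langle t_{ik},L_+t_{jl}\rangle=-\frac12\int\phi_i^2\,\partial_kF_{ijl}+o(1)\longrightarrow-\frac14\frac{\partial^2\Phi}{\partial x_{i,k}\,\partial x_{j,l}}(\mathbf c), \tag{27}$$

which is a positive definite matrix.

When Eq. (26) is paired with $f\perp Z$, we may subtract $F_{ijl}(\omega^ia)$ from $F_{ijl}$. Since $\|\,|x-\omega^ia|\,\phi_i\|\le C\varepsilon$, we obtain $|\langle f,L_+t_{jl}\rangle|\le C\|f\|$.

Any $f\perp Z$ can be written as $f'+\sum s_{jl}t_{jl}$ with $f'$ as in Eq. (25). For large $M$,

$$\langle f,L_+f\rangle\ge cM\|f'\|^2-C|s|\,\|f'\|+c|s|^2\ge2\gamma\|f\|^2,$$

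with $\gamma>0$ independent of $M$. All conditions (8) now hold, and Lemma 1 applies. ∎

The first assertion of Theorem 1 follows by applying Lemma 3, with a fixed sample and small $r_0$, to any unbounded sequence of energy flows for which it would fail.

We now turn to the samples (7). With $\kappa=1/\rho$, the map

$$x(z)=(\rho-\kappa)^{1/N}z\,(1-\kappa z^N)^{-1/N}$$

takes the unit disc conformally onto the sample. Its derivative is proportional to $(1-\kappa z^N)^{-1-1/N}$. Conformal invariance of $G$ gives, up to a constant,

$$2\pi\Phi=-\sum_{m\ge1}\frac1m\Big|\sum_jz_j^m\Big|^2-\frac{N+1}N\sum_j\ln|1-\kappa z_j^N|-\sum_{i\ne j}\ln|z_i-z_j|. \tag{28}$$

Here the first term is the series for $\sum_{i,j}\ln|1-z_i\bar z_j|$.

Put $z_j=s^{1/N}\omega^je^{u_j}$ with $0<s<1$ and small complex $u_j$, and let $X=\kappa s/(1-\kappa s)$. The linear part of Eq. (28) is

$$\Big[-\frac{2Ns^2}{1-s^2}+(N+1)X-(N-1)\Big]\operatorname{Re}\sum_ju_j.$$

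It vanishes when $X=(s^2+\mu)/(1-s^2)$, where $\mu=(N-1)/(N+1)$. Equivalently,

$$(N+1)s^2-2N\kappa s+N-1=0. \tag{29}$$

In the range (7) this equation has two distinct roots in $(0,1)$, with product $\mu$. We choose the larger one, so that $s^2>\mu$.

For the quadratic part let $\hat u_k=\sum_j\omega^{jk}u_j$, so that $\sum_ju_j^2=N^{-1}\sum_k\hat u_k\hat u_{N-k}$. The last term of Eq. (28) contributes

$$-\sum_{i\ne j}\frac{\operatorname{Re}(u_i-u_j)^2}{8\sin^2[\pi(i-j)/N]}.$$

We transform it using $\sum_{j=1}^{N-1}\sin^2(\pi kj/N)/\sin^2(\pi j/N)=k(N-k)$. The full quadratic part is then

$$-\sum_{k=0}^{N-1}\big[A_k|\hat u_k|^2-C_k\operatorname{Re}(\hat u_k\hat u_{N-k})\big], \tag{30}$$

with

$$A_k=\sum_{m\ge1,\ m\equiv k\ (\mathrm{mod}\,N)}m\,s^{2m/N}=s^{2k/N}\,\frac{k+(N-k)s^2}{(1-s^2)^2},$$

$$C_k=-\frac{Ns^2}{(1-s^2)^2}+\frac{N+1}2X(1+X)-\frac{k(N-k)}{2N}=\frac{N(\mu-Y_k/2)}{(1-s^2)^2}.$$

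Here $Y_k=k(N-k)(1-s^2)^2/N^2$, and the three terms of $C_k$ come from the three terms of Eq. (28).

The form (30) is negative definite if $C_k^2<A_kA_{N-k}$ for all $k$, that is, if

$$(\mu-Y_k/2)^2<s^2(s^2+Y_k).$$

Since $0\le Y_k\le1/4$ and $\mu\ge1/3$, we have $0<\mu-Y_k/2\le\mu<s^2$, and the inequality holds. This completes the proof of Theorem 1.

The spots of these solitons have width of order $(N/U)^{1/2}$, and by Eq. (23) the light near the walls is exponentially weak. They are therefore self-trapped, and the walls act on them through the temperature field. Unlike the compact dipoles of Ref. [3], they remain a finite distance apart as $U$ grows. A nonconvex shape is essential for this mechanism, since $\Phi$ has no critical points for $N\ge2$ in smooth convex domains [20].

## 3. Stabilization at all powers

We now show that the threshold $U_{\rm cr}$ can be removed. Let $\mathcal D$ be the union of the $N$ open unit discs centered at $c_j=N\omega^j$. Their centers are at least $4$ apart. Let $K$ consist of $\mathcal D$ and the segments joining the $c_j$ to the origin.

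**Theorem 2.** *For every even $N$ there is $\delta_N>0$ such that every symmetric sample with*

$$\mathcal D\subset\Omega\subset\{x:\operatorname{dist}(x,K)<\delta_N\} \tag{31}$$

*supports a stable $N$-pole soliton for every $U>0$.*

Simply connected samples of this kind are obtained by slightly thickening $K$ and rounding the corners. The bridge width does not depend on $U$.

*Proof.* Suppose the contrary. Then there is a sequence of samples obeying Eq. (31) with widths $\delta\to0$, and of energy flows $U=NM$, for which no stable $N$-pole exists. We may assume that $M\to M_*\in[0,\infty]$.

Any sequence in $H_0^1(\Omega)$ with bounded norms has a subsequence that converges weakly in $H^1(\mathbb R^2)$ and strongly in every $L^p$, $p<\infty$. The limit vanishes almost everywhere outside $\mathcal D$, so it belongs to $H_0^1(\mathcal D)$. Applying this to solutions of the Poisson equation gives

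$$Gf\to G_{\mathcal D}f_*\ \text{ in }L^4\qquad\text{whenever }f\to f_*\text{ in }L^{4/3}. \tag{32}$$

First let $M_*=\infty$. On $\mathcal D\times\mathcal D$ the kernel $G-G_{\mathcal D}$ is nonnegative and harmonic in each variable. Its integral tends to zero, by Eq. (32) with $f$ the indicator function of $\mathcal D$. By the mean value property it tends to zero locally uniformly. The limiting function (6) is thus

$$\Phi=\frac1{2\pi}\sum_j\ln(1-|x_j-c_j|^2).$$

Lemma 3 applies with $r_0=1/3$ and produces stable solitons, which is a contradiction.

Now let $M_*<\infty$. We minimize $E$ under the symmetries (4) and the normalization $\int_S\phi^2=1$ alone. Since $E\ge T^2/2-CMT$, a minimizer exists. As in Step 2 above, it gives an $N$-pole soliton.

Copies of a disc minimizer of (12) with $M=M_*$, taken with alternating signs, are admissible trial functions. Hence $\limsup E$ is at most the disc minimum, and $T$ is bounded. By Eq. (32) and lower semicontinuity, $\phi$ converges to an alternating array of copies of a disc minimizer $Q$, and $T\to\|\nabla Q\|$. The convergence is therefore strong in $H^1$. Moreover $b=T^2/2-2E$ converges, and $n$ is uniformly bounded and converges in $L^4$.

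Choose smooth cutoffs $\chi_j$ equal to $1$ for $|x-c_j|\le5/4$ and to $0$ for $|x-c_j|\ge3/2$, and let $Z=\operatorname{span}\{\chi_j\phi\}$. Outside $\mathcal D$ we have $\phi\to0$ in $H^1$. So Eq. (24) allows $\alpha\to0$ in Eq. (8), while $\beta$ stays bounded by Eq. (2).

If no fixed $\gamma>0$ were admissible, there would be $f\perp Z$ with $\|f\|=1$ and $\langle f,L_+f\rangle\le o(1)$. These functions are bounded in $H^1$. Their limit lies in $H^1_0(\mathcal D)$, has norm $1$, and is orthogonal to $Q$ in each disc. By Eq. (32) and lower semicontinuity, its restrictions $f_j$ to the discs satisfy $\sum_j\langle f_j,\mathcal Lf_j\rangle\le0$, contrary to Lemma 2.

Thus the conditions (8) hold far enough along the sequence, and the solitons are stable by Lemma 1. This is again a contradiction. ∎

At low powers the spots of these solitons fill the lobes and are guided by the walls. At high powers they contract into the self-trapped beams of Section 2. The proof covers both limits and all powers in between.

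## 4. Conclusions

We have proved that the geometry of a uniform thermal sample can stabilize dipoles, quadrupoles, and necklaces with any even number of spots. This answers the question left open in Ref. [3]. In the explicit samples (7) stable solitons exist at all sufficiently high powers, and in the samples (31) they exist at every power. The walls trap the positions of the spots, while the alternating phases turn the exchange of power between them into an oscillation too slow to resonate with any other mode.

The stability established here is linear stability over unlimited distances, together with nonlinear stability over distances inversely proportional to the size of the perturbation. The proofs do not give numerical values of $U_{\rm cr}$ or $\delta_N$, and they do not cover chains with an odd number of spots.
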